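# A Short Proof of the Deep Instrumental Variables Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Instrumental variables are the standard remedy for endogeneity, and deep networks offer a flexible way to estimate the optimal instruments. Liu, Shang and Cheng (2020) showed that unconstrained least squares over fully connected ReLU networks does so at a nearly minimax rate, whether the depth, the width, or both diverge. We give a short, self-contained proof under the same assumptions, with smaller logarithmic factors. The target is approximated only at the sample points, where ReLU networks carry out digit arithmetic exactly. The noise is controlled by one integration over level sets, without chaining or peeling. Efficiency of the second stage follows from the same noise bound. The printed hypotheses of that second result need two corrections, and we show by counterexample that it fails without either one.

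## 1. Introduction

When regressors are correlated with the error, a linear model can still be estimated through instrumental variables (IVs). Efficiency requires the optimal IVs, which are the conditional means of the regressors given the instruments (Amemiya, 1974; Newey, 1990). These are hard to estimate when instruments are numerous. Motivated by the Deep IV method of Hartford et al. (2017), Liu, Shang and Cheng (2020), henceforth LSC, estimate them by a deep neural network (DNN). Their Theorem 1 gives the convergence rate of this first stage, and their Theorem 2 deduces asymptotic normality of the second stage.

The proof in LSC has two long parts. The first extends the uniform approximation theory of Lu et al. (2021). It uses networks for approximate products, monomials and point fitting, followed by a repair near cell boundaries. The second passes from pseudo-dimension to covering numbers, and then applies chaining, truncation of the noise and peeling. Related regression results of Kohler and Langer (2021), Yang (2025) and Nagler (2026) also combine an approximation theorem on the whole cube with an entropy bound. Nagler's paper sharpens the approximation rate and simplifies its standard components, but keeps the monomial networks and the boundary repair.

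The present proof rests on two observations.

1. The theorem concerns the empirical norm and leaves the weights unrestricted. The comparison network may therefore depend on the design, and it need only be accurate at finitely many points. There, a discontinuous gate $A\,1\{B\ge0\}$ is exactly a difference of two ReLUs. Gates compute integer parts, products with integer parts, and table entries by one-line identities, and cell boundaries need no attention.
2. Every vector is an integral of indicators of its level sets. A maximal inequality over finitely many sets therefore bounds $\langle f-f_0,\xi\rangle_n$ by a random multiple of $\|f-f_0\|_n$, simultaneously for all networks $f$. The rate follows by completing a square.

Apart from textbook facts, the only result we quote is Warren's bound on sign patterns of polynomials.

Several ingredients are borrowed. Storing Taylor coefficients in the digits of a weight comes from the bit extraction of Bartlett et al. (1998), as developed by Yarotsky (2018) and Lu et al. (2021). Reading digits by the doubling map appears in Piantadosi (2018). Replacing steps by steep ramps on finite data is common in work on memorization, such as Vardi et al. (2022). Digit arithmetic in discontinuous networks is used by Kong et al. (2025). We propagate errors through compositions as in Schmidt-Hieber (2020), and count sign patterns as in Bartlett et al. (1998, 2019). Baraud (2016) and Portier (2026) integrate over level sets for bounded function classes, and Bilu and Linial (2006) pass from sets to vectors at a similar logarithmic cost. Our contribution is to reduce the whole theorem to these elementary steps. Our approximation lemma is weaker than the uniform bounds cited above, but it is all that the theorem needs.

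Section 2 sets out the model and Section 3 the estimator. Section 4 states the two theorems. Section 5 gives the counterexamples, which the proofs of the theorems do not use. Proofs are collected in the Appendix.

## 2. The Instrumental Variable Model

We observe i.i.d. copies $(Y_i,\mathbf X_i,\mathbf Z_i)$, $i\le n$, of $(Y,\mathbf X,\mathbf Z)\in\mathbb R\times\mathbb R^q\times\mathbb R^d$, where
$$Y=\beta_0^\top\mathbf X+\epsilon .$$
The optimal IVs are $\mathbf f_0=(f_{0,1},\dots,f_{0,q})^\top$, with $f_{0,s}(\mathbf z)=\mathbb E(X_s\mid\mathbf Z=\mathbf z)$. Put $\mathbf D=\mathbf f_0(\mathbf Z)$. The number $q$ is fixed, while $d$, and hence the law of the data, may depend on $n$.

**Notation.** Write $\langle u,v\rangle_n=n^{-1}\sum_i u_i^\top v_i$ and $\|u\|_n^2=\langle u,u\rangle_n$, where a function is identified with its values at $\mathbf Z_1,\dots,\mathbf Z_n$. Floors and ceilings have their usual meaning. The letter $c$ denotes a constant that may change between occurrences and depends only on the fixed parameters in the assumptions.

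## 3. Two-Stage Estimation

Let $\sigma(x)=\max(x,0)$. Let $\mathcal F_{d,q}(L,W)$ be the class of maps $\mathbb R^d\to\mathbb R^q$ with $L$ fully connected hidden layers of $W$ ReLUs and an affine output. Weights and shifts are arbitrary.

The first stage $\widehat{\mathbf f}$ minimizes $\|\mathbf X-\mathbf f\|_n^2$ over this class. Since a minimizer need not exist, we allow any measurable choice within $1/n$ of the infimum. The second stage is
$$\widehat\beta=\widehat\Sigma^{-1}\frac1n\sum_{i=1}^n\widehat{\mathbf f}(\mathbf Z_i)Y_i,\qquad \widehat\Sigma=\frac1n\sum_{i=1}^n\widehat{\mathbf f}(\mathbf Z_i)\mathbf X_i^\top .$$

## 4. Asymptotic Theory

### 4.1 Rate of Convergence

**Definition 1.** A function on a cube is *$(p,C)$-smooth* if its partial derivatives of order less than $\lceil p\rceil$ are bounded by $C$, and those of order $\lceil p\rceil-1$ are Hölder continuous with exponent $p-\lceil p\rceil+1$ and constant $C$.

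**Definition 2.** A function is *compositional* if it equals $\mathbf g_{L_*}\circ\dots\circ\mathbf g_0$, where
$$\mathbf g_i:[a_i,b_i]^{d_i}\to[a_{i+1},b_{i+1}]^{d_{i+1}},\qquad d_0=d,\quad d_{L_*+1}=1,$$
and each coordinate of $\mathbf g_i$ is a $(p_i,C)$-smooth function of $t_i$ of its arguments.

Put $p_i^*=p_i\prod_{s>i}(p_s\wedge1)$ and $\alpha=\min_i p_i^*/t_i$. LSC write $p^*/t^*$ for $\alpha$.

**Assumption 1.**

(i) $\mathbb E e^{\kappa_1|X_s|}\le\kappa_2$ for all $s$, with fixed $\kappa_1,\kappa_2>0$.

(ii) $\mathbf Z$ takes values in $[a_0,b_0]^d$ and each $f_{0,s}$ is compositional, with all parameters other than $d$ fixed.

(iii) $LW\to\infty$, and
$$L\ge L_*+\sum_{i=0}^{L_*}\bigl(216\lceil p_i\rceil^2+1\bigr),\qquad W\ge q\max_i\,81\,(\lceil p_i\rceil+t_i+2)^{t_i+1}3^{t_i+1}d_{i+1}.$$

This is the assumption of LSC, including its numerical constants. Define
$$\nu_n=\log^2(n)\sqrt{\frac{L^2W^2+LWd}{n}},\qquad \Delta_n=\left(\frac{\log(LW)}{L^2W^2}\right)^{\alpha}.$$

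**Theorem 1.** *Under Assumption 1, if $LW\le n$, then for all large $n$,*
$$\mathbb E\|\widehat{\mathbf f}-\mathbf f_0\|_n\le c(\nu_n+\Delta_n).$$
*In particular, if $d=O(LW)$ and $LW\asymp n^{1/(4\alpha+2)}$, then*
$$\|\widehat{\mathbf f}-\mathbf f_0\|_n=O_P\bigl(n^{-\alpha/(2\alpha+1)}\log^{2\vee\alpha}n\bigr).$$

LSC assume $LW=o(\sqrt n)$ and $LWd=o(n)$, and obtain the bound $O_P(r_n)$, where
$$r_n=\log^5(n)\sqrt{\frac{L^2W^2+LWd}{n}}+\log^{4\alpha}(n)(LW)^{-2\alpha}.$$
Since $\nu_n+\Delta_n\le r_n$, Theorem 1 contains their theorem. The cases of fixed depth and fixed width are both included.

### 4.2 Asymptotic Distribution

**Assumption 2.**

(i) $\mathbb E(\epsilon\mid\mathbf Z)=0$.

(ii) $\mathbb E e^{\kappa_3|\epsilon|}\le\kappa_4$ for fixed $\kappa_3,\kappa_4>0$, and $\mathbb E(\epsilon^2\mid\mathbf Z)=\sigma_\epsilon^2$.

(iii) $\mathbb E(\mathbf D\mathbf D^\top)$ equals, or converges to, a positive definite matrix $\Sigma$.

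**Theorem 2.** *Under Assumptions 1 and 2, if*
$$\sqrt n\,\nu_n(\nu_n+\Delta_n)\to0,\tag{4.1}$$
*then $\sqrt n(\widehat\beta-\beta_0)$ converges in distribution to $N(0,\sigma_\epsilon^2\Sigma^{-1})$.*

This differs in two places from the statement printed in LSC. First, they list only $\mathbb E(\epsilon\mid Z_j)=0$ for each $j$, although their proof uses Assumption 2(i). Second, they list the rate conditions
$$(L^2W^2+LWd)\log^8n=o(\sqrt n),\qquad (LW)^{1-2\alpha}\log^{3+4\alpha}n=o(1).\tag{4.2}$$
When $d=O(LW)$, these imply (4.1). For general $d$, their proof invokes a lemma that requires $(LW+\sqrt{LWd})\,r_n\log^3n\to0$. That requirement implies (4.1), but it does not follow from (4.2). Thus Theorem 2 covers every case in which their argument applies.

## 5. Two Counterexamples

Neither departure from the printed statement can simply be dropped.

**Example 1.** Let $Z_1,Z_2$ be independent random signs and let $X=\epsilon=Z_1Z_2$. Then $\mathbb E(\epsilon\mid Z_j)=0$ for both $j$, $\mathbb E(\epsilon^2\mid\mathbf Z)=1$ and $\Sigma=1$. But $Y=(\beta_0+1)X$, so $\widehat\beta=\beta_0+1$ whenever it is defined.

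**Proposition 1.** *There is a sequence of models and architectures with $q=1$ that satisfies Assumptions 1 and 2 and conditions (4.2), for which $\sqrt n(\widehat\beta-\beta_0)\to\infty$ in probability.*

The example has many equally good approximants, and the noise chooses among them. Janson et al. (2015) describe the same effect for projections onto nonconvex sets.

## Appendix

### A.1 Preliminary Lemmas

Let $\mathcal F=\mathcal F_{d,1}(L,W)$, and assume $n\ge2$ and $LW\le n$.

We use Warren's (1968) bound in the form of Goldberg and Jerrum (1995, Corollary 2.1). If $m\ge U$, then $m$ real polynomials in $U$ variables, of degree at most $k\ge1$, take at most $(8ekm/U)^U$ sign vectors in $\{-1,0,1\}^m$. The weaker bound $(8ekm)^U$ holds for every $m\ge1$, since $3^m\le3^U$ when $m<U$.

**Lemma A.1.** *Fix points $\mathbf z_i$ and numbers $h_i$, $i\le n$. As $f$ ranges over $\mathcal F$, the vector $(f(\mathbf z_i)-h_i)_{i\le n}$ takes at most $\exp\{c(L^2W^2+LWd)\log n\}$ sign vectors.*

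*Proof.* A network has $U\le Wd+3LW^2$ parameters. Fix the signs of the inputs to all units in layers $1,\dots,l-1$ at all $n$ points. The at most $nW$ inputs to layer $l$ are then fixed polynomials of degree at most $l$ in the parameters. The same holds for the numbers $f(\mathbf z_i)-h_i$, with $l=L+1$. Applying Warren's bound once per layer gives at most $(8e(L+1)nW)^{(L+1)U}$ sign vectors. ∎

**Lemma A.2.** *Let $(\mathbf Z_i,\xi_i)$ be i.i.d., with $\mathbb E(\xi\mid\mathbf Z)=0$ and $\mathbb Ee^{\kappa|\xi|}\le\kappa'$ for fixed $\kappa,\kappa'>0$. Let $h$ be a fixed measurable function. There is a random variable $\Lambda\ge0$ with $\mathbb E\Lambda\le c\nu_n$ such that*
$$|\langle f-h,\xi\rangle_n|\le\Lambda\|f-h\|_n\qquad\text{for all }f\in\mathcal F.$$

*Proof.* Let $\mathcal S$ be the family of nonempty sets $\{i:\pm(f-h)(\mathbf Z_i)>\tau\}$, with $f\in\mathcal F$ and $\tau\ge0$. Since $\mathcal F$ is closed under adding constants, Lemma A.1 gives $\log(2|\mathcal S|)\le c(L^2W^2+LWd)\log n$. Put
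$$\Xi=\max_{S\in\mathcal S}|S|^{-1/2}\Bigl|\sum_{i\in S}\xi_i\Bigr|.$$
Rational weights and thresholds already produce all of $\mathcal S$, so $\Xi$ is measurable.

Given the design, $\mathcal S$ is fixed and the $\xi_i$ are independent and centered. Symmetrization therefore lets us attach independent random signs to the $\xi_i$, at the price of a factor $2$ in $\mathbb E\Xi$. Given the data, each resulting normalized sum is sub-Gaussian with variance proxy $\max_i\xi_i^2$. Jensen's inequality gives $\mathbb E\max_i|\xi_i|\le\kappa^{-1}\log(n\kappa')$. Hence the maximal inequality for finitely many sub-Gaussian variables yields
$$\mathbb E\,\Xi\le2\,\mathbb E\Bigl[\max_i|\xi_i|\sqrt{2\log(2|\mathcal S|)}\Bigr]\le c\log^{3/2}(n)\sqrt{L^2W^2+LWd}.$$

Now let $u\in\mathbb R^n$ be the positive or the negative part of $f-h$ on the sample, with ordered entries $u_{(1)}\ge\dots\ge u_{(n)}$. Since $u_i=\int_0^\infty1\{u_i>\tau\}\,d\tau$,
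$$\Bigl|\sum_iu_i\xi_i\Bigr|\le\Xi\int_0^\infty\sqrt{\#\{i:u_i>\tau\}}\,d\tau=\Xi\sum_{k=1}^nu_{(k)}\bigl(\sqrt k-\sqrt{k-1}\bigr)\le\Xi\,\|u\|_2\sqrt{1+\log n}.$$
The last step uses $\sqrt k-\sqrt{k-1}\le k^{-1/2}$ and the Cauchy–Schwarz inequality. Add the two parts and take $\Lambda=2\Xi\sqrt{(1+\log n)/n}$. ∎

### A.2 DNN Approximation on the Sample

A *gate* is a function $A\,1\{B\ge0\}$, where $A$ and $B$ are affine. Affine functions, threshold functions and ReLUs are all gates. A *gated network* consists of layers of gates, each reading the preceding layer, and an affine output.

**Lemma A.3.** *On any finite set, a gated network of depth at most $L$ and width at most $W/2$ agrees with a ReLU network of depth $L$ and width $W$.*

*Proof.* Pad the depth to $L$ with identity gates. Each gate receives only finitely many inputs. Adding a small positive constant to $B$ therefore makes $B$ nonzero at all of them, without changing the gate's values. For large $\lambda$, the number $A+\lambda B$ has the sign of $B$ at these inputs, so
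$$A\,1\{B\ge0\}=\sigma(A+\lambda B)-\sigma(\lambda B).$$
Absorb the subtraction into the next affine map, and pad the width with zero units. ∎

Fix integers $M,V\ge1$ and put $R=MV$. Say that a map has *cost $(\ell,w)$* if a gated network of depth at most $\ell M$ and width at most $wV$ computes it exactly on its domain. Affine maps before or after a network are free. Under composition depths add, and side by side widths add. Carrying an extra number along takes one gate per layer.

We also use the following **summation rule**. Suppose that $k$ sums, each of at most $R$ gates, read the same $m$ inputs. Then they can be computed, with the inputs retained, in depth $M$ and width $m+k(V+1)$. Indeed, each layer evaluates $V$ further terms of each sum and keeps a running total.

**Lemma A.4 (Products).** *For an integer $h\ge1$, the map $(x,y)\mapsto y\lfloor x\rfloor$ on $[0,R^h)\times\mathbb R$ has cost $(h,7)$.*

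*Proof.* If $0\le x<R^{j+1}$, its leading digit in base $R$ is
$$u=\sum_{v=1}^{R-1}1\{x\ge vR^j\}.$$
Both $u$ and $yu$ are sums of fewer than $R$ gates. So the step
$$(x,y,z)\mapsto(x-R^ju,\;y,\;z+R^jyu)$$
takes depth $M$ and width $3+2(V+1)\le7V$. It preserves $z+y\lfloor x\rfloor$ and leaves $0\le x<R^j$. Start from $z=0$ and apply it for $j=h-1,\dots,0$. ∎

**Lemma A.5 (Tables).** *Let $r\ge1$ be an integer, and let $y_k\in[0,1]$ be given for the integers $0\le k<R^2/r$. Some map of cost $(5,9)$ sends each such $k$ to within $2^{-r}$ of $y_k$.*

*Proof.* Write $k=i+Vj+VRl$, with integers $0\le i<V$, $0\le j<R$ and $l\ge0$. Then $rl<M$.

Choose $r$-digit binary words $w_k$ with $0\le y_k-0.w_k\le2^{-r}$. Let $\theta_{ij}\in[0,1)$ have the terminating binary expansion $0.w_{i+Vj}\,w_{i+Vj+VR}\cdots$, or be zero if this list is empty. If $x_s$ denotes the fractional part of $2^s\theta_{ij}$, then $|x_{rl}-y_k|\le2^{-r}$. We compute $x_{rl}$ in three steps.

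*Step 1.* Two uses of Lemma A.4, with $y=1$, give $l=\lfloor k/(VR)\rfloor$ and $j=\lfloor k/V-Rl\rfloor$, and hence $i$. Carrying $k$ and $l$, this costs $(2,9)$.

*Step 2.* One layer computes $1\{i\ge v\}$ for $0\le v<V$ and carries $j$ and $l$. Every function of $i$ is linear in these $V$ indicators. Therefore, with $\theta_{i,-1}=0$,
$$\theta_{ij}=\sum_{u=0}^{R-1}(\theta_{iu}-\theta_{i,u-1})\,1\{j\ge u\}$$
is a sum of $R$ gates on $V+2$ inputs. By the summation rule, this step costs $(2,5)$.

*Step 3.* We have $x_0=\theta_{ij}$, $x_{s+1}=2x_s-1\{2x_s\ge1\}$, and
$$x_{rl}=\sum_{s=0}^{M-1}x_s\bigl(1\{rl\ge s\}-1\{rl\ge s+1\}\bigr).$$
Use one layer for each $s$. It holds $x_s$, $1\{2x_s\ge1\}$, $l$, the two gates of the $s$th term, and a running total. This costs $(1,6)$. ∎

**Lemma A.6 (Smooth functions).** *Let $g:[a,b]^t\to[a',b']$ be $(p,C)$-smooth. Put $P=\lceil p\rceil$ and $\eta=R^{-2}\log R$. For large $R$, there is a map $\widetilde g:[a,b]^t\to[a',b']$ of cost $(8P^2,\,10tP^t)$ with $\sup|\widetilde g-g|\le c\eta^{p/t}$.*

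*Proof.* Rescale the domain to $[0,1/2]^t$. Put
$$r=\lceil2P\log_2R\rceil,\qquad K=\lfloor(R^2/r)^{1/t}\rfloor .$$
For large $R$ we have $2^{-r}\le R^{-2P}\le K^{-p}\le c\eta^{p/t}$.

The cell of side $1/K$ that contains $x$ has index
$$k(x)=\sum_{j=1}^tK^{j-1}\lfloor Kx_j\rfloor<R^2/r .$$
Expand the Taylor polynomial of $g$ at the lower corner of this cell in powers of $x$. This gives coefficients $|T_\gamma(k)|\le c$ with
$$\Bigl|g(x)-\sum_{|\gamma|<P}T_\gamma(k(x))\,x^\gamma\Bigr|\le cK^{-p}.$$

For each $\gamma$, carry $x$ along and do the following.

1. Compute $k(x)$ by Lemma A.4, at cost $(2,7t)$.
2. Obtain $T_\gamma(k(x))$ to within $c2^{-r}$ by Lemma A.5 and an affine rescaling, at cost $(5,9)$.
3. Multiply the result successively by the $|\gamma|\le P-1$ factors of $x^\gamma$, each rounded to $R^{-2P}\lfloor R^{2P}x_j\rfloor$. By Lemma A.4, each multiplication costs $(2P,7)$.

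This computes the term indexed by $\gamma$ to within $cR^{-2P}$, at cost $(7P^2,10t)$. Run the at most $P^t$ terms side by side and add them. Finally apply $y\mapsto a'+\sigma(y-a')-\sigma(y-b')$. This takes one layer, forces the value into $[a',b']$, and does not increase the error. ∎

**Lemma A.7.** *Under Assumption 1, for all large $n$ and every finite $S\subset[a_0,b_0]^d$, some $\mathbf f^*\in\mathcal F_{d,q}(L,W)$ satisfies $\max_S\|\mathbf f^*-\mathbf f_0\|_2\le c\Delta_n$.*

*Proof.* Put $P_i=\lceil p_i\rceil$ and
$$\ell=8\sum_iP_i^2,\qquad w=10q\max_id_{i+1}t_iP_i^{t_i}.$$
Assumption 1(iii) gives $L\ge\ell$ and $W\ge2w$, because $(P+t+2)^{t+1}\ge tP^t$. Take $M=\lfloor L/\ell\rfloor$ and $V=\lfloor W/(2w)\rfloor$. Then $R\asymp LW\to\infty$.

In the representation of each $f_{0,s}$, replace every coordinate of every $\mathbf g_i$ by its approximation from Lemma A.6. Selecting arguments is affine, so the resulting map has cost $(\ell,w)$, whatever the value of $d$. By Lemma A.3, it agrees on $S$ with some $\mathbf f^*\in\mathcal F_{d,q}(L,W)$.

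Let $e_i$ be the largest error after level $i$, with $e_{-1}=0$. The approximations stay in the prescribed cubes, and $\mathbf g_i$ is Hölder continuous with exponent $p_i\wedge1$. Hence
$$e_i\le c\eta^{p_i/t_i}+c\,e_{i-1}^{\,p_i\wedge1}.$$
By induction and the subadditivity of $x\mapsto x^{p_i\wedge1}$,
$$e_{L_*}\le c\sum_i\eta^{p_i^*/t_i}\le c\eta^\alpha\le c\Delta_n.\qquad∎$$

### A.3 Proofs for Section 4

**Proof of Theorem 1.** Put $\boldsymbol\xi=\mathbf X-\mathbf f_0(\mathbf Z)$. Since $\mathbf f_0$ is bounded, Lemma A.2 applies to each coordinate, with $h=f_{0,s}$. Let $\Lambda$ be the sum of the $q$ resulting variables. Then $\mathbb E\Lambda\le c\nu_n$, and
$$|\langle\mathbf f-\mathbf f_0,\boldsymbol\xi\rangle_n|\le\Lambda\|\mathbf f-\mathbf f_0\|_n\qquad\text{for all }\mathbf f\in\mathcal F_{d,q}(L,W).$$

Fix a realization of the data, and take $\mathbf f^*$ from Lemma A.7 with $S=\{\mathbf Z_1,\dots,\mathbf Z_n\}$. The last inequality holds for all networks at once, so it does not matter that $\mathbf f^*$ depends on the design. Write $x=\|\widehat{\mathbf f}-\mathbf f_0\|_n$ and $y=\|\mathbf f^*-\mathbf f_0\|_n\le c\Delta_n$. Expanding $\|\mathbf X-\widehat{\mathbf f}\|_n^2\le\|\mathbf X-\mathbf f^*\|_n^2+1/n$ gives
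$$x^2-2\Lambda x\le y^2+2\Lambda y+1/n .$$
Thus $(x-\Lambda)^2\le(y+\Lambda)^2+1/n$, and so $x\le c\Delta_n+2\Lambda+n^{-1/2}$. Take expectations. The second assertion follows by substitution. ∎

**Proof of Theorem 2.** Condition (4.1) implies $\nu_n\to0$, so Theorem 1 applies and $\|\widehat{\mathbf f}-\mathbf f_0\|_n=o_P(1)$. By the Cauchy–Schwarz inequality, $\widehat\Sigma=n^{-1}\sum_i\mathbf D_i\mathbf X_i^\top+o_P(1)$. Since $\mathbb E(\mathbf D\mathbf X^\top)=\mathbb E(\mathbf D\mathbf D^\top)$, Chebyshev's inequality gives $\widehat\Sigma\to\Sigma$ in probability.

Lemma A.2, now with $\xi=\epsilon$, and Theorem 1 give
$$\sqrt n\,|\langle\widehat f_s-f_{0,s},\epsilon\rangle_n|=O_P\bigl(\sqrt n\,\nu_n(\nu_n+\Delta_n)\bigr)=o_P(1)$$
for each $s$. Therefore
$$\sqrt n(\widehat\beta-\beta_0)=\widehat\Sigma^{-1}\Bigl(n^{-1/2}\sum_{i=1}^n\mathbf D_i\epsilon_i+o_P(1)\Bigr).$$
The summands are centered, have covariance tending to $\sigma_\epsilon^2\Sigma$, and have bounded third moments. Lyapunov's theorem and Slutsky's lemma finish the proof. ∎

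### A.4 Proof for Section 5

**Proof of Proposition 1.** Take
$$L=865,\quad W=\lceil\log^8n\rceil,\quad N=4(2W+1)^L,\quad m=\lceil n^{2/5}\rceil,\quad\delta=n^{-1/10}.$$
Note that $N$ grows only as a power of $\log n$.

Let $I$ be uniform on $\mathbb Z/N\mathbb Z$, let $J$ be uniform on $\{1,\dots,m\}$, and let $\epsilon\sim N(0,1)$, all independent. Put $u=(\cos(2\pi I/N),\sin(2\pi I/N))$ and $\rho(I)=(-1)^I$, and set
$$\mathbf Z=\bigl(u,\;u1\{J=1\},\dots,u1\{J=m\}\bigr),\qquad X=1+\delta\rho(I)+\epsilon .$$
We may take $f_0=1+\delta\chi(|v|)\cos(\tfrac N2\arg v)$. Here $v$ consists of the first two coordinates, and $\chi$ is a fixed smooth cutoff that vanishes near $0$ and has $\chi(1)=1$. Since $\delta N^2\to0$, Assumptions 1 and 2 hold for large $n$, with $L_*=0$, $p_0=t_0=2$ and $\Sigma=1$. As $\alpha=1$ and $d=2m+2$, conditions (4.2) hold too. Below, $\|\cdot\|$ is the population $L^2$ norm.

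*Step 1: A nearly best approximant is not rotation invariant.* Let $\mathcal G$ be the class $\mathcal F_{2,1}(L,W)$ evaluated at $u$, regarded as a class of functions of $I$. Put $b=\inf_{G\in\mathcal G}\|G-\rho\|^2$. A single ReLU gives the indicator of $I=0$, so $b\le1-1/N$. Choose $G\in\mathcal G$ with $\|G-\rho\|^2\le b+1/n$. Expanding the square gives $\mathbb E(G\rho)\ge1/(4N)$ for large $n$.

Put $G'(I)=G(I+2)$ and $g_I=G(I+1)-G(I)$, and let
$$\zeta=\max|G'-G|=\max_I|g_I+g_{I+1}|.$$
An affine function changes sign at most twice on a circle. Hence the network is affine in $u$ on each of at most $(2W+1)^L=N/4$ arcs that cover the circle, and one of these contains four consecutive design points. On that arc $g_{I-1}+g_{I+1}=2\cos(2\pi/N)g_I$ for some $I$, which forces $|g_I|\le\zeta$.

Consecutive values of $|g_I|$ differ by at most $\zeta$, so all of them are at most $N\zeta$. Therefore
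$$\frac1{4N}\le\mathbb E(G\rho)=-\frac1N\sum_{I\text{ even}}g_I\le\frac{N\zeta}2,$$
and so $\|G-G'\|\ge\zeta/\sqrt N\ge N^{-3}$.

*Step 2: There are $2^m$ nearly best networks.* On $\{J=j\}$, every network restricts to a member of $\mathcal G$, and $\mathcal G$ is closed under affine changes of the output. Hence $\|f-f_0\|^2\ge\delta^2b$ for every $f\in\mathcal F$.

For each $\omega\in\{G,G'\}^m$, the function $f_\omega=1+\delta\,\omega_J(I)$ is realized in $\mathcal F$. Indeed, the first layer can read the sum of the last $m$ blocks of $\mathbf Z$, rotating any chosen blocks by $4\pi/N$. Since $\rho(I+2)=\rho(I)$, we have $\|f_\omega-f_0\|^2\le\delta^2(b+1/n)$.

Put $\tau=\sqrt{Nm/n}\,\log n$. By Chernoff's bound, with probability tending to one every value of $(I,J)$ occurs within a factor $1\pm\tau$ of $n/(Nm)$ times. On this event, $\|\cdot\|_n^2$ is within a factor $1\pm\tau$ of $\|\cdot\|^2$ for all functions of $\mathbf Z$. Comparing the empirical losses of $\widehat f$ and $f_\omega$ then gives
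$$\langle\widehat f-f_0,\epsilon\rangle_n\ge\max_\omega\langle f_\omega-f_0,\epsilon\rangle_n-\tau\delta^2-2/n .$$

*Step 3: The noise chooses among them.* The maximum above equals
$$\delta\Bigl\langle\frac{G+G'}2-\rho,\,\epsilon\Bigr\rangle_n+\frac\delta{2n}\sum_{j=1}^m\Bigl|\sum_{i:J_i=j}(G-G')(I_i)\,\epsilon_i\Bigr|.$$
The first term is $O_P(n^{-1/2})$. Given a design in the event of Step 2, the $m$ inner sums are independent centered Gaussians, each with variance at least $n/(2mN^6)$. With probability tending to one, at least half of them exceed half their standard deviation in absolute value. Since $\delta\sqrt m\ge n^{1/10}$ and $\delta^2\sqrt m\le2$, it follows that
$$\sqrt n\,\langle\widehat f-f_0,\epsilon\rangle_n\ge\frac{n^{1/10}}{12N^3}-2\sqrt N\log n-O_P(1)\longrightarrow\infty .$$

Finally, $\sqrt n\langle f_0,\epsilon\rangle_n=O_P(1)$. Also $\nu_n\to0$, so $\widehat\Sigma\to1$ in probability, as in the proof of Theorem 2. Hence $\sqrt n(\widehat\beta-\beta_0)=\sqrt n\langle\widehat f,\epsilon\rangle_n/\widehat\Sigma\to\infty$ in probability. ∎
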